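\documentclass[envcountsame]{llncs}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\bull}{bull}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\rw}{rw}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\clm}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\par\smallskip\noindent}

\title{Completing the Clique-Width Dichotomies for $H$-free Split Graphs and $H$-free Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Brandst\"adt, Dabrowski, Huang and Paulusma classified the boundedness of clique-width for $H$-free split graphs, except when $H$ or its complement is one of two graphs $F_4,F_5$, and for $H$-free chordal graphs, except when $H$ is one of two graphs $F_1,F_2$. We settle all four cases. The classes of $F_4$-free and $F_5$-free split graphs have bounded clique-width: once the edges of the clique are removed, $17$ bipartite complementations suffice to make any such graph $P_6$-free. In contrast, chordal graphs that are both $F_1$-free and $F_2$-free have unbounded clique-width. We also prove that the class of $H$-free split graphs has bounded clique-width exactly when it is well-quasi-ordered by the induced subgraph relation.
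\end{abstract}

\section{Introduction}\label{sec:intro}

Many NP-hard problems can be solved in polynomial time on every graph class of bounded clique-width~\cite{CMR00,OS06}. This has led to a systematic effort to decide which hereditary classes have this property, surveyed by Dabrowski, Johnson and Paulusma~\cite{DJP19}. A natural task is to start from a class of unbounded clique-width and to find all graphs whose exclusion makes the clique-width bounded. For bipartite graphs the answer is known~\cite{DP16}. In this paper we complete the answer for split graphs and for chordal graphs.

\medskip\noindent
{\bf Terminology.}
We write $H\ssi G$ if $H$ is isomorphic to an induced subgraph of~$G$; otherwise $G$ is {\em $H$-free}. We use $\overline{G}$ for the complement, $G+H$ for the disjoint union, and $rG$ for the union of $r$ disjoint copies of~$G$. As usual, $P_r$, $C_r$ and $K_r$ are the $r$-vertex path, cycle and complete graph. The tree $S_{h,i,j}$ consists of three paths of lengths $h,i,j$ with a common end, so $K_{1,3}=S_{1,1,1}$. The {\em bull} is a triangle with pendant edges at two of its vertices. A graph is {\em chordal} if all its induced cycles are triangles. It is {\em split} if its vertices admit a {\em split partition} $(K,I)$ into a clique~$K$ and an independent set~$I$.

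A {\em bigraph} is a bipartite graph with an ordered pair of sides $(K,I)$. Given a split graph~$G$ with a fixed split partition $(K,I)$, let $B(G)$ be the bigraph obtained by deleting the edges inside~$K$. A {\em flip} in a bigraph chooses $S\subseteq K$ and $T\subseteq I$ and exchanges edges and non-edges between $S$ and~$T$; this is also known as a bipartite complementation. We let $\varphi(B)$ be the least number of flips needed to make the bigraph~$B$ $P_6$-free.

The following four graphs are named as in~\cite{BDHP16}.
\begin{itemize}
\item[$\bullet$] $F_1$ is a clique $\{a,b,c,d\}$ together with vertices $e,f$ and edges $ea,fd$.
\item[$\bullet$] $F_2$ is obtained from $F_1$ by adding the edge $fc$.
\item[$\bullet$] $F_4$ is a clique $\{a,d\}$ together with vertices $b,c,x,y,z$ and edges $ba$, $bd$, $ca$, $cd$, $xd$, $ya$. The vertex $z$ is isolated.
\item[$\bullet$] $F_5$ is a clique $\{a,b,c,d\}$ together with vertices $f,y,z$ and edges $fd,yb,za,zb$.
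\end{itemize}

\noindent
{\bf Known Results on Split Graphs and Chordal Graphs.}
Split graphs, and hence chordal graphs, have unbounded clique-width~\cite{MR99}. Brandst\"adt, Dabrowski, Huang and Paulusma~\cite{BDHP16} proved the following necessary condition.

\begin{theorem}[{\cite[Key Lemma]{BDHP16}}]\label{thm:key}
If the class of $H$-free split graphs has bounded clique-width, then $H$ or $\overline{H}$ is edgeless or is an induced subgraph of $F_4$ or~$F_5$.
\end{theorem}

They proved the converse for edgeless graphs and for all {\em proper} induced subgraphs of $F_4$ and~$F_5$, leaving $F_4$, $F_5$ and their complements open. In~\cite{BDHP17} the same authors classified $H$-free chordal graphs for every $H\notin\{F_1,F_2\}$. The missing cases appear as Open Problems~4.9 and~4.12 in~\cite{DJP19}, and we are not aware of later progress on them.

A class is {\em well-quasi-ordered} if it contains no infinite antichain under~$\ssi$. Lozin, Razgon and Zamaraev~\cite{LRZ18} conjectured that every well-quasi-ordered class defined by finitely many forbidden induced subgraphs has bounded clique-width. Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT26} recently proved that a hereditary class has bounded clique-width under the stronger hypothesis that it stays well-quasi-ordered when vertices carry one of two labels. We do not use their theorem.

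\medskip\noindent
{\bf Our Results.}
Our main theorem removes the exceptions from the classification in~\cite{BDHP16}, and gives two further descriptions of the same dividing line.

\begin{theorem}\label{thm:main}
For every graph $H$, the following are equivalent.
\begin{enumerate}[(i)]
\item The class of $H$-free split graphs has bounded clique-width.
\item $H$ or $\overline{H}$ is edgeless or is an induced subgraph of $F_4$ or $F_5$.
\item There is a constant $c$ such that $\varphi(B(G))\leq c$ for every $H$-free split graph~$G$ and every split partition of~$G$.
\item The class of $H$-free split graphs is well-quasi-ordered.
\end{enumerate}
If $H$ or $\overline{H}$ is an induced subgraph of $F_4$ or $F_5$, then we may take $c=17$, and every $H$-free split graph has rank-width at most~$37$.
\end{theorem}

In particular, the conjecture of~\cite{LRZ18} and its converse both hold for classes of $H$-free split graphs. Our proof does not rely on the bounded cases established in~\cite{BDHP16}.

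The classes of $F_1$-free and $F_2$-free split graphs have bounded clique-width~\cite{BDHP16}. We show that this does not extend to chordal graphs, even if both graphs are forbidden. Together with~\cite{BDHP17}, this gives our second dichotomy.

\begin{theorem}\label{thm:chordal}
For every graph $H$, the class of $H$-free chordal graphs has bounded clique-width if and only if $H$ is complete or is an induced subgraph of one of
\begin{gather*}
\bull,\quad P_1+P_4,\quad \overline{P_1+P_4},\quad \overline{K_{1,3}+2P_1},\\
P_1+\overline{P_1+P_3},\quad P_1+\overline{2P_1+P_2},\quad \overline{S_{1,1,2}}.
\end{gather*}
\end{theorem}

After the preliminaries in Section~\ref{sec:prelim}, we treat $F_4$ and $F_5$ in Section~\ref{sec:bounded}. We finish the proof of Theorem~\ref{thm:main} in Section~\ref{sec:complete} and prove Theorem~\ref{thm:chordal} in Section~\ref{sec:chordal}.

\section{Preliminaries}\label{sec:prelim}

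All graphs are finite and simple. The {\em trace} of a vertex $v$ on a set $S$ with $v\notin S$ is $N(v)\cap S$. The vertex $v$ is {\em complete} to $S$ if its trace is~$S$, {\em anti-complete} to $S$ if its trace is empty, and {\em mixed} on $S$ otherwise. Two sets are {\em nested} if one contains the other.

\subsection{Clique-Width}

We handle the clique-width $\cw(G)$ through the {\em rank-width} $\rw(G)$. The {\em rank} of a partition $(A,A')$ of $V(G)$ is the rank over $\mathrm{GF}(2)$ of the $A\times A'$ submatrix of the adjacency matrix. Consider a tree of maximum degree at most~$3$ whose leaves are the vertices of~$G$. Each edge of the tree partitions $V(G)$ into two parts, and the {\em width} of the tree is the largest rank of such a partition. Then $\rw(G)$ is the least width of such a tree.

\begin{lemma}[\cite{OS06}]\label{lem:rw}
Every graph $G$ satisfies $\rw(G)\leq \cw(G)\leq 2^{\rw(G)+1}-1$.
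\end{lemma}

\subsection{Bipartite Graphs}

We use two known results. Both apply to $P_6$-free bipartite graphs, since $P_6\ssi P_7$ and $P_6\ssi S_{1,2,3}$.

\begin{lemma}[\cite{FGV99}]\label{lem:fgv}
Every $(P_7,S_{1,2,3})$-free bipartite graph can be built from single vertices by the following operation: take the disjoint union of two bigraphs with sides $(K_1,I_1)$ and $(K_2,I_2)$, add all or none of the edges between $K_1$ and~$I_2$, and add all or none of the edges between $K_2$ and~$I_1$.
\end{lemma}

\begin{lemma}[\cite{AL15,KL11}, see also \cite{DLP20}]\label{lem:lwqo}
Every infinite sequence of $(P_7,S_{1,2,3})$-free bipartite graphs, with vertices labelled from a fixed finite set, has two members such that the earlier one embeds in the later one as an induced subgraph with labels preserved.
\end{lemma}

We say that a bigraph {\em contains} a bigraph $C$ if it has an induced copy of $C$ that respects the order of the sides. The {\em bipartite complement} of a bigraph is the result of a flip between its two sides. For a bigraph $C$ with sides $(K,I)$, let $C^+$ be the graph obtained by making $K$ a clique and adding one vertex with neighbourhood~$K$. This construction comes from the proof of Theorem~\ref{thm:key} in~\cite{BDHP16}.

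Regard $P_1+P_5$ as a bigraph with sides of sizes two and four. Then $(P_1+P_5)^+$ is $F_4$ if $|K|=2$ and is $\overline{F_4}$ if $|K|=4$. Moreover, $(P_2+P_4)^+=F_5$ and $P_6^+=\overline{F_5}$, and here the choice of sides does not matter. The following two facts are immediate.

\medskip\noindent
{\bf Fact 1.} Let $G$ be a $C^+$-free split graph, and let $K'\subseteq K$ and $I'\subseteq I$ be the sides of a copy of $C$ contained in $B(G)$. Then no vertex of $K\setminus K'$ is anti-complete to~$I'$, and no vertex of $I\setminus I'$ is complete to~$K'$.

\medskip\noindent
{\bf Fact 2.} Let $S$ and $T$ lie on opposite sides of a bigraph. If the vertices of $S$ have at most $t$ distinct non-empty traces on~$T$, then $t$ flips suffice to delete all edges between $S$ and $T$ without changing any other adjacency.

\section{Proofs of the Bounded Cases in Theorem~\ref{thm:main}}\label{sec:bounded}

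Throughout this section $G$ is a split graph with split partition $(K,I)$, and $B=B(G)$. All adjacencies, neighbourhoods and paths refer to~$B$.

\subsection{Forbidding $F_4$}

Two vertices $u,v\in K$ divide any set $J\subseteq I$ into four {\em cells}, according to adjacency to $u$ and to~$v$. They {\em cross on $J$} if all four cells are non-empty, and they {\em cross} if they cross on~$I$. Our first lemma is a form of the standard fact that a cross-free family of sets becomes laminar when the members containing a fixed point are complemented.

\begin{lemma}\label{lem:crossfree}
If no two vertices of $K$ cross, then $\varphi(B)\leq 1$.
\end{lemma}

\begin{proof}
We may assume that there is a vertex $y\in I$. Apply a flip between $N(y)$ and~$I$. This only permutes the cells of each pair, so still no two vertices cross, and now $y$ is isolated. An induced $P_6$ would contain an induced path $y_1uy_2vy_3$ with $u,v\in K$. Then $y_1,y_2,y_3,y$ would lie in four different cells of $u$ and~$v$.\qed
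\end{proof}

\begin{theorem}\label{thm:f4}
If $G$ is $F_4$-free, then $\varphi(B)\leq 8$.
\end{theorem}

\begin{proof}
Two crossing vertices, together with one vertex from each of their cells, induce $P_1+P_5$. By Fact~1, every crossing pair $u,v$ therefore has two properties:
\begin{itemize}
\item[] (C1) $u$ and $v$ have exactly one common neighbour;
\item[] (C2) every vertex of $K$ is complete to at least one of their four cells in~$I$.
\end{itemize}
By (C2), for each $w\in K$, no two vertices cross on $I\setminus N(w)$.

By Lemma~\ref{lem:crossfree}, we may assume that some pair $p_1,p_2$ crosses. Its cells are $N(p_1)\cap N(p_2)=\{b\}$ and
\[
A_1=N(p_1)\setminus\{b\},\qquad A_2=N(p_2)\setminus\{b\},\qquad A_3=I\setminus(N(p_1)\cup N(p_2)).
\]
If $|A_i|\leq 2$ for some $i\in\{1,2\}$, then three flips isolate all vertices of $N(p_i)$. No two vertices cross on the rest of~$I$, so $\varphi(B)\leq 4$ by Lemma~\ref{lem:crossfree}. We therefore assume that $|A_1|,|A_2|\geq 3$. Let $W$ be the set of vertices of $K$ that are mixed on at least two of $A_1,A_2,A_3$.

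\clm{1}{If $w\in W$, then $N(w)=A_3\cup\{a_1,a_2\}$ for some $a_1\in A_1$ and $a_2\in A_2$.}
By symmetry, assume that $w$ is mixed on $A_1$ and on $A_2$ or $A_3$. Then $w$ crosses~$p_1$. By (C1), $w$ has exactly one neighbour $a_1$ in~$A_1$ and is not adjacent to~$b$. Now consider $w$ and~$p_2$. The vertex $a_1$ is adjacent only to~$w$, the vertex $b$ is adjacent only to~$p_2$, and the vertices of $A_1\setminus\{a_1\}$ are adjacent to neither. So $w$ and $p_2$ cross if they have a common neighbour. By (C1), $w$ has at most one neighbour in~$A_2$. Thus $w$ is complete to none of $\{b\},A_1,A_2$, and by (C2) it is complete to~$A_3$. As $w\in W$, it must be mixed on~$A_2$. This proves Claim~1.

\clm{2}{All vertices of $W$ have the same neighbourhood.}
Suppose that $w,w'\in W$ have distinct neighbourhoods $A_3\cup\{a_1,a_2\}$ and $A_3\cup\{a_1',a_2'\}$. These sets have equal size, both contain $A_3$, and both avoid~$b$. Hence $w$ and $w'$ cross, and (C1) gives $a_1\neq a_1'$ and $a_2\neq a_2'$. Their cells are $A_3$, $\{a_1,a_2\}$, $\{a_1',a_2'\}$ and a fourth cell, which meets $A_2$ because $|A_2|\geq 3$. So $p_1$ has a non-neighbour in every cell, contradicting (C2). This proves Claim~2.

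\medskip
Use one flip to isolate $b$ and one to isolate all vertices of~$W$. Partition $K\setminus W$ into sets $K_1,K_2,K_3$ such that no vertex of $K_i$ is mixed on $A_j$ for $j\neq i$. By Fact~2, three more flips delete all edges between $A_j$ and $K_i$ for $i\neq j$. Apart from isolated vertices, we are left with the disjoint union of the three bigraphs $B[K_i\cup A_i]$. Each $A_i$ is disjoint from $N(p_1)$ or $N(p_2)$, so no two vertices cross on it. Applying Lemma~\ref{lem:crossfree} to each of the three bigraphs gives $\varphi(B)\leq 2+3+3$.\qed
\end{proof}

\subsection{Forbidding $F_5$}

It is more convenient to forbid the complement. In this subsection $G$ is $\overline{F_5}$-free. Since $\overline{F_5}=P_6^+$, Fact~1 shows that every induced six-vertex path $P$ in $B$ has two properties:
\begin{itemize}
\item[] (P1) every vertex of $K$ has a neighbour on $P$;
\item[] (P2) no vertex of $I$ is complete to $V(P)\cap K$.
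\end{itemize}
(For the vertices of $P$ itself, both statements are automatic.)

By (P1), either $B$ is $P_6$-free or $K$ is covered by three neighbourhoods. By (P2), a subgraph induced by $I$ and one such neighbourhood is $P_6$-free. We therefore aim to separate $N(s)$ from the rest of~$K$ by a few flips, for any given $s\in I$. The first lemma identifies the obstacle.

\begin{lemma}\label{lem:four}
Let $s\in I$, $K_1\subseteq N(s)$ and $K_0\subseteq K\setminus N(s)$. Suppose that $u_1,\ldots,u_4\in I$ are mixed on both $K_0$ and $K_1$, and that they have pairwise distinct traces on each of these sets. Then three of them have pairwise nested traces on $K_1$ and pairwise disjoint traces on~$K_0$.
\end{lemma}

\begin{proof}
Call a pair of these vertices {\em covering} if the union of their traces on $K_0$ is~$K_0$.

\clm{1}{A non-covering pair $u,u'$ has nested traces on $K_1$ and disjoint traces on~$K_0$.}
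Some vertex of $K_0$ is adjacent to none of $s,u,u'$. By (P1), no induced $P_6$ contains all three of these vertices.

Suppose that there are $a,a'\in K_1$ with $a\in N(u)\setminus N(u')$ and $a'\in N(u')\setminus N(u)$. As the traces on $K_0$ differ, we may assume by symmetry that some $b\in K_0$ is adjacent to $u$ but not to~$u'$. Then $b,u,a,s,a',u'$ is an induced path, a contradiction. So the traces on $K_1$ are nested; say that of $u$ is the larger.

Choose $a\in K_1$ adjacent to $u$ but not to $u'$, and $a'\in K_1$ adjacent to neither; the latter exists because $u$ is mixed on~$K_1$. A common neighbour $b\in K_0$ of $u$ and $u'$ would give the induced path $u',b,u,a,s,a'$. This proves Claim~1.

\clm{2}{Some pair is non-covering.}
Suppose not. For each $i$, choose a non-neighbour $b_i\in K_0$ of~$u_i$. Then $b_i$ is adjacent to $u_j$ for all $j\neq i$. Suppose that some $a\in K_1$ is adjacent to $u_i$ and $u_l$ but not to $u_j$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Then $s,a,u_i,b_k,u_j,b_i$ is an induced path and $u_l$ is complete to $\{a,b_k,b_i\}$, contradicting (P2).

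Hence each vertex of $K_1$ is adjacent to all of the $u_i$ or to at most one of them. Since the traces on $K_1$ are distinct, after renumbering there are $a_3,a_4\in K_1$ whose only neighbours among the $u_i$ are $u_3$ and $u_4$, respectively. Then $u_1,b_3,u_2,b_1,u_3,a_3$ is an induced path on which $a_4$ has no neighbour, contradicting (P1). This proves Claim~2.

\medskip
Say that $u_1,u_2$ is non-covering, so their traces on $K_0$ are disjoint. Suppose that $u_1,u_3$ is covering. Then the trace of $u_3$ on $K_0$ contains that of~$u_2$, which is non-empty. By Claim~1, the pair $u_2,u_3$ is covering, so $u_3$ is complete to~$K_0$, a contradiction. Thus $u_1,u_3$ is non-covering, and by symmetry so is $u_2,u_3$. The lemma now follows from Claim~1.\qed
\end{proof}

The configuration in Lemma~\ref{lem:four} can occur. We deal with it by first cutting off a suitable region around~$s$. An {\em anchor} at $s\in I$ is an induced $P_2+P_4$ consisting of a path $s,a,u,b$ and an edge $u'b'$, where $u,u'\in I$ and $a,b,b'\in K$. Its {\em region} is the vertex set of the component containing $s$ in
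\[
B-\bigl(N(u)\cup N(u')\cup N(b)\cup N(b')\bigr).
\]
The region contains none of $a,u,u',b,b'$, and the last four of these vertices have no neighbours in it.

\begin{lemma}\label{lem:region}
The region $Z$ of an anchor has the following properties.
\begin{enumerate}[(a)]
\item $B[Z]$ is $P_6$-free.
\item No vertex of $K\setminus Z$ is mixed on $Z\cap I$.
\item All vertices of $I\setminus Z$ that are mixed on $Z\cap K$ have the same trace on $Z\cap K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (P1), as $b$ has no neighbour in~$Z$. For the other parts, note that $B[Z]$ is connected. So if a vertex $v\notin Z$ is mixed on one side of~$B[Z]$, then $B[Z]$ has a path $t',r,t$ with $v$ adjacent to $t$ but not to~$t'$. Moreover, $v$ is one of the deleted vertices, since it has a neighbour in~$Z$.

Suppose that $v\in K\setminus Z$ is mixed on $Z\cap I$. Then $v$ is adjacent to $u$ or~$u'$. In the first case, $t',r,t,v,u,b$ is an induced path on which $b'$ has no neighbour. In the second case, $t',r,t,v,u',b'$ is an induced path on which $b$ has no neighbour. Both contradict (P1), which proves~(b). In particular, $a$ is complete to $Z\cap I$, because it is adjacent to~$s$.

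Now let $v\in I\setminus Z$ be mixed on $Z\cap K$. We claim that $v$ is complete to $\{a,b,b'\}$. We know that $v$ is adjacent to $b$ or~$b'$. If it is adjacent to~$b$, then $t',r,t,v,b,u$ is an induced path, and (P1) forces $b'$ to be adjacent to~$v$. The same argument applies with $(u,b)$ and $(u',b')$ exchanged, so $v$ is adjacent to both $b$ and~$b'$. If $v$ is not adjacent to~$a$, then $a,u,b,v,b',u'$ is an induced path on which $t'\in Z\cap K$ has no neighbour. This contradicts (P1) and proves the claim.

Finally, suppose that $v,v'\in I\setminus Z$ are both mixed on $Z\cap K$, and that $z\in Z\cap K$ is adjacent to $v'$ but not to~$v$. By connectivity, $z$ has a neighbour $w\in Z\cap I$. Then $z,w,a,v,b',u'$ is an induced path and $v'$ is complete to $\{z,a,b'\}$. This contradicts (P2) and proves~(c).\qed
\end{proof}

\begin{lemma}\label{lem:separate}
For every $s\in I$, there is a partition of $V(B)$ into three possibly empty sets $Z,V_1,V_0$ such that
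\begin{itemize}
\item[$\bullet$] $B[Z]$ and $B[V_1]$ are $P_6$-free, and $V_0\cap N(s)=\emptyset$; and
\item[$\bullet$] at most eight flips delete all edges between different parts without changing any adjacency inside a part.
\end{itemize}
\end{lemma}

\begin{proof}
If there is an anchor at~$s$, choose one whose region $Z$ maximizes $|Z\cap I|$. Otherwise let $Z=\{s\}$. In both cases $Z$ has the three properties in Lemma~\ref{lem:region}. By Fact~2, one flip deletes the edges between $Z\cap I$ and $K\setminus Z$, and two flips delete those between $Z\cap K$ and $I\setminus Z$.

Let $K_1=N(s)\setminus Z$ and $K_0=K\setminus(N(s)\cup Z)$. By property~(b), $Z\cap I$ is complete to $K_1$ and anti-complete to~$K_0$. Let $U$ be the set of vertices of $I\setminus Z$ that are mixed on both $K_0$ and~$K_1$.

\clm{1}{No four vertices of $U$ have pairwise distinct traces on each of $K_0$ and~$K_1$.}
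Otherwise, Lemma~\ref{lem:four} gives $u_1,u_2,u_3\in U$ whose traces on $K_1$ strictly decrease and whose traces on $K_0$ are pairwise disjoint. For $i\in\{1,2\}$, choose $a_i\in K_1$ adjacent to $u_i$ but not to $u_{i+1}$. For $i\in\{2,3\}$, choose a neighbour $b_i\in K_0$ of~$u_i$. The path $s,a_2,u_2,b_2$ and the edge $u_3b_3$ form an anchor at~$s$; let $Z'$ be its region.

The vertex $a_1$ is adjacent to $s$ and to neither $u_2$ nor~$u_3$, so $a_1\in Z'$. Every vertex of $(Z\cap I)\cup\{u_1\}$ is adjacent to $a_1$ and to neither $b_2$ nor~$b_3$, so it also lies in~$Z'$. Hence $|Z'\cap I|>|Z\cap I|$, contradicting the choice of~$Z$. This proves Claim~1.

\medskip
Form an auxiliary bipartite graph whose two sides are the subsets of $K_0$ and the subsets of~$K_1$. For each $u\in U$, join $N(u)\cap K_0$ to $N(u)\cap K_1$. By Claim~1, this graph has no matching of size four. By K\H{o}nig's theorem, it has a vertex cover ${\cal T}_0\cup{\cal T}_1$ of size at most three, where ${\cal T}_i$ consists of subsets of~$K_i$.

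Let $I_1$ be the set of vertices of $I\setminus Z$ whose trace on $K_0$ belongs to ${\cal T}_0\cup\{\emptyset,K_0\}$, and let $I_0=I\setminus(Z\cup I_1)$. The trace on $K_1$ of each vertex of $I_0$ belongs to ${\cal T}_1\cup\{\emptyset,K_1\}$. Put $V_i=K_i\cup I_i$. By Fact~2, at most $(|{\cal T}_0|+1)+(|{\cal T}_1|+1)\leq 5$ flips delete the edges between $V_0$ and~$V_1$. Finally, $s$ is complete to $K_1$, so $B[V_1]$ is $P_6$-free by (P2).\qed
\end{proof}

\begin{theorem}\label{thm:f5}
If $G$ is $\overline{F_5}$-free, then $\varphi(B)\leq 16$.
\end{theorem}

\begin{proof}
We may assume that $B$ has an induced $P_6$. Let $p,q,r$ be its vertices in~$I$. By (P1), $K=N(p)\cup N(q)\cup N(r)$. Let $(Z,V_1,V_0)$ and $(Z',V_1',V_0')$ be the partitions given by Lemma~\ref{lem:separate} for $p$ and~$q$, respectively. Apply the flips for~$p$, and then the flips for $q$ restricted to~$V_0$. The result is the disjoint union of the subgraphs of $B$ induced by
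\[
Z,\qquad V_1,\qquad V_0\cap Z',\qquad V_0\cap V_1',\qquad V_0\cap V_0'.
\]
The first four are $P_6$-free by Lemma~\ref{lem:separate}. The fifth is $P_6$-free by (P2), since $r$ is complete to $K\cap V_0\cap V_0'$.\qed
\end{proof}

\section{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:complete}

It remains to deal with condition~(iv). In the next proof, the treatment of split partitions follows that of Theorem~\ref{thm:key} in~\cite{BDHP16}. The antichains arising from cycles are standard, and the use of incomparability graphs to certify an antichain is taken from Korpelainen and Lozin~\cite{KL11}.

\begin{lemma}\label{lem:antichain}
If the class of $H$-free split graphs is well-quasi-ordered, then $H$ or $\overline{H}$ is edgeless or is an induced subgraph of $F_4$ or~$F_5$.
\end{lemma}

\begin{proof}
A clique and an independent set share at most one vertex. Hence any two split partitions of a graph differ by moving at most one vertex in each direction. We first describe four infinite antichains of split graphs.

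For $n\geq 3$, let $R_n$ be the split graph with $B(R_n)=C_{2n}$. Each vertex of $K$ has two neighbours in~$I$, and no vertex of $I$ is complete to~$K$, so the split partition of $R_n$ is unique. Thus $R_n\ssi R_m$ implies $C_{2n}\ssi C_{2m}$, and so $n=m$. The graphs $R_n$ form the first antichain, and their complements form the second.

For $n\geq 4$, take vertices $x_1,\ldots,x_n,y_1,\ldots,y_n$ and join $x_i$ to $y_j$ when $j=i$ or $j\geq i+2$. Add vertices $x_1'$ and $x_n'$ with the same neighbourhoods as $x_1$ and~$x_n$, and call the resulting bipartite graph~$D_n$. In $D_n$ we have
\[
N(x_j)\subseteq N(x_i)\quad\text{and}\quad N(y_i)\subseteq N(y_j)\qquad\text{for } j\geq i+2.
\]
Also $N(x_{i+1})\setminus N(x_i)=\{y_{i+1}\}$ and $y_i\in N(x_i)\setminus N(x_{i+1})$. Among any two $x$-vertices, therefore, one has at most one neighbour not shared with the other. So $D_n$ has no induced $2P_3$ whose two centres are $x$-vertices.

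Call two vertices of a graph {\em incomparable} if each is adjacent to some third vertex to which the other is not adjacent. Incomparable vertices of an induced subgraph remain incomparable in the whole graph. In a split graph, a vertex of $K$ and a vertex of $I$ are never incomparable. Now make one side of $D_n$ a clique. The incomparable pairs of $y$-vertices form a subgraph of a path. The incomparable pairs of $x$-vertices form a tree, consisting of the path $x_1,\ldots,x_n$ and the edges $x_1'x_2$ and $x_n'x_{n-1}$. This tree has exactly two vertices of degree three, at distance $n-3$, so it is a subgraph of the incomparability graph for $D_m$ only if $m=n$. Each choice of side thus gives an antichain, and these are the third and fourth.

By hypothesis, $H$ is an induced subgraph of all but finitely many members of each antichain. In particular, $H$ is split. Choose a split partition $(K,I)$ of $H$ with $K$ as large as possible. If some $v\in K$ has no neighbour in~$I$, fix one such $v$ and let $C=B(H)-v$. Otherwise let $C=B(H)$. In both cases $H\ssi C^+$.

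\clm{1}{If $G$ is split and $H\ssi G$, then $B(G)$ contains $C$.}
The copy of $H$ inherits a split partition $(K^*,I^*)$ from~$G$. By the choice of~$K$, there are two possibilities other than $K^*=K$. If $K^*=K\setminus\{w\}$, then $w$ has no neighbour in~$I$, so $v$ exists and exchanging $v$ and $w$ is an automorphism of~$H$. If $K^*=(K\setminus\{w\})\cup\{w'\}$ with $w\in K$ and $w'\in I$, then both $w$ and $w'$ are complete to $K\setminus\{w\}$ and anti-complete to $I\setminus\{w'\}$, so exchanging them is an automorphism. Up to an automorphism of~$H$, then, $K^*$ is $K$ or $K\setminus\{v\}$. This proves Claim~1.

\medskip
By Claim~1 and the first two antichains, both $C$ and its bipartite complement are disjoint unions of paths. By the last two, $C$ has no induced $2P_3$ with both centres on the same side. If a side of $C$ is empty, then $C^+$, and hence~$H$, is complete or edgeless. Otherwise, since every vertex has at most two neighbours and at most two non-neighbours on the opposite side, the sides have sizes $k,l$ with $1\leq k\leq l\leq 4$. We consider the possibilities.
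\begin{itemize}
\item[$\bullet$] If $k=1$, or if $k=2$ and the $l$ vertices on the other side have distinct neighbourhoods, then $C$ is contained in $P_1+P_5$, with one of the two orders of its sides.
\item[$\bullet$] Suppose that $k=2$, with side $\{r_1,r_2\}$, and that two vertices on the other side have the same neighbourhood. Neither $C$ nor its bipartite complement contains $C_4$, so we may assume that this neighbourhood is $\{r_1\}$. Any further vertex is then adjacent to $r_2$ only. There is at most one such vertex, as two would give a forbidden $2P_3$. So $C$ is contained in $P_2+P_4$.
\item[$\bullet$] If $k=l=3$, then $C$ has no isolated vertex, so it is $P_6$, $P_2+P_4$, $2P_3$ or $3P_2$. The last two are impossible, as their bipartite complements contain cycles.
\item[$\bullet$] If $k=3$ and $l=4$, then $C$ has six edges, so $C=P_7$. This contains a forbidden $2P_3$.
\item[$\bullet$] If $k=l=4$, then $C$ is $2$-regular, which is impossible.
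\end{itemize}
Hence $C$ is contained in $P_1+P_5$, $P_2+P_4$ or~$P_6$. It follows that $C^+$, and therefore~$H$, is an induced subgraph of $F_4$, $\overline{F_4}$, $F_5$ or~$\overline{F_5}$.\qed
\end{proof}

\noindent
{\em Proof of Theorem~\ref{thm:main}.}
Theorem~\ref{thm:key} gives (i)$\Rightarrow$(ii), and Lemma~\ref{lem:antichain} gives (iv)$\Rightarrow$(ii).

(ii)$\Rightarrow$(iii). Let $G$ be an $H$-free split graph. If $H$ is $K_r$ or $rP_1$, then one side of $B(G)$ has fewer than $r$ vertices, and $r-1$ flips delete all edges. Otherwise $G$ is $F$-free for some $F\in\{F_4,\overline{F_4},F_5,\overline{F_5}\}$. The graph $\overline{G}$ has split partition $(I,K)$, and $B(\overline{G})$ differs from $B(G)$ by one flip and an exchange of sides. Theorems~\ref{thm:f4} and~\ref{thm:f5}, applied to $G$ or $\overline{G}$, therefore give $\varphi(B(G))\leq 17$.

(iii)$\Rightarrow$(i). Let $B'$ be a $P_6$-free bigraph obtained from $B(G)$ by at most $c$ flips. Consider the tree that records a construction of $B'$ as in Lemma~\ref{lem:fgv}. The vertices below any node have at most two distinct traces on the remaining vertices, so $\rw(B')\leq 2$. Over $\mathrm{GF}(2)$, a flip adds a matrix of rank at most two to the adjacency matrix. Restoring the edges of $K$ adds a matrix of rank at most one, if we ignore the diagonal, which affects no partition. Hence $\rw(G)\leq 2c+3$, which is $37$ for $c=17$. Now apply Lemma~\ref{lem:rw}.

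(iii)$\Rightarrow$(iv). We use the usual labelling argument (see~\cite{DLP20}). With $B'$ as above, label each vertex by its side and by its membership in the at most $2c$ sets that define the flips. The labels come from a fixed finite set. The adjacency of two vertices in $G$ is determined by their labels and their adjacency in~$B'$. So a label-preserving induced embedding between two such bigraphs is also an induced embedding between the corresponding split graphs, and Lemma~\ref{lem:lwqo} applies.\qed

\section{The Proof of Theorem~\ref{thm:chordal}}\label{sec:chordal}

For $n\geq 2$, define $G_n$ as follows. Take a clique $S=\{s_1,\ldots,s_n\}$ and $n$ disjoint paths $v_{j,1},\ldots,v_{j,n}$, for $1\leq j\leq n$. Join each $v_{j,i}$ to all vertices of $S_i=\{s_1,\ldots,s_i\}$. There are no other edges.

\begin{theorem}\label{thm:gn}
The graph $G_n$ is chordal, $F_1$-free and $F_2$-free, and $\cw(G_n)\geq n/3$.
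\end{theorem}

\begin{proof}
Let $Q_{j,i}=S_i\cup\{v_{j,i},v_{j,i+1}\}$, where $v_{j,i+1}$ is omitted if $i=n$. Each $Q_{j,i}$ is a clique. Order the vertices $v_{j,i}$ by increasing~$i$, and put $S$ last. The vertex $v_{j,i}$ and its later neighbours form the clique $Q_{j,i}$. So this is a perfect elimination ordering, $G_n$ is chordal, and every clique lies in some $Q_{j,i}$.

\clm{1}{If two vertices outside $Q=Q_{j,i}$ have traces on $Q$ that are not nested, then all but at most three vertices of $Q$ are adjacent to both.}
If $i\geq 2$, then $v_{j,i-1}$ has trace $S_{i-1}\cup\{v_{j,i}\}$. The trace of every other vertex outside $Q$ belongs to the chain
\[
S_1\subset S_2\subset\cdots\subset S_i\subseteq Q\setminus\{v_{j,i}\}.
\]
Indeed, a vertex $s_l$ with $l>i$, or $v_{j,l}$ with $l>i+1$, has trace $S_i$ or $Q\setminus\{v_{j,i}\}$. A vertex $v_{j,l}$ with $l<i-1$, or $v_{j',l}$ with $j'\neq j$, has trace $S_{\min(i,l)}$. So if two traces are not nested, then one is that of $v_{j,i-1}$ and the other contains~$S_i$. Both contain $S_{i-1}$, and $|Q\setminus S_{i-1}|\leq 3$. This proves Claim~1.

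\medskip
Suppose that $G_n$ contains an induced $F_1$ or~$F_2$, with vertices named as in Section~\ref{sec:intro}. The clique $\{a,b,c,d\}$ lies in some $Q=Q_{j,i}$. Neither $e$ nor $f$ is adjacent to~$b$, so both lie outside~$Q$. Their traces are not nested, as $a$ and $d$ show. But none of the four vertices $a,b,c,d$ is adjacent to both $e$ and~$f$, contradicting Claim~1.

For the lower bound, consider any tree as in the definition of rank-width. By the standard balanced-edge argument, one of its edges gives a partition $(A,A')$ in which each part contains at least a third of the $n^2$ path vertices. If at least $n/3$ of the paths meet both parts, choose from each such path one edge between $A$ and~$A'$. These edges form an induced matching, so the partition has rank at least~$n/3$.

Otherwise, the paths meeting both parts contain fewer than $n^2/3$ vertices in total, so each part contains an entire path. By symmetry, assume that $L=\{l : s_l\in A\}$ has size at least $n/2$, and let the $j$th path lie in~$A'$. The submatrix with rows $s_l$ and columns $v_{j,l}$, for $l\in L$, is triangular with ones on the diagonal. So the partition has rank at least~$n/2$. In both cases the tree has width at least $n/3$, and Lemma~\ref{lem:rw} gives $\cw(G_n)\geq n/3$.\qed
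\end{proof}

\noindent
{\em Proof of Theorem~\ref{thm:chordal}.}
For $H\notin\{F_1,F_2\}$, the statement is the main theorem of~\cite{BDHP17}. For $H\in\{F_1,F_2\}$, the clique-width is unbounded by Theorem~\ref{thm:gn}, so we need only check that $H$ is not on the list. The graph $H$ has six vertices and is $K_5$-free. The only listed graphs with at least six vertices are complete graphs and the six-vertex graph $\overline{K_{1,3}+2P_1}$, and all of these contain~$K_5$.\qed

\section{Future Work}

We do not expect the constants $17$ and $37$ in Theorem~\ref{thm:main} to be optimal, and the exact maximum clique-width of $F_4$-free and $F_5$-free split graphs remains to be found. The classification for graph classes defined by two arbitrary forbidden induced subgraphs also has open cases~\cite{DJP19}. Results on $H$-free chordal graphs have been used there before~\cite{BDHP17}, and it would be interesting to know whether the separation argument of Lemma~\ref{lem:separate} can help with the cases that remain.

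\end{document}
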